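\documentclass[10pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\e}{\varepsilon}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\del}{\partial}
\newcommand{\ol}{\overline}
\newcommand{\dt}{\Delta t}
\newcommand{\dx}{\Delta x}

\numberwithin{equation}{section}

\title[A short proof of error bounds]{A short proof of the error bounds for monotone
approximations of parabolic Hamilton-Jacobi-Bellman equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
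We give a short proof of the upper and lower error bounds of Barles and Jakobsen for
general monotone approximations of degenerate parabolic Hamilton-Jacobi-Bellman
equations. Both bounds follow from one explicit regularization. No switching system,
equation with shaken coefficients or continuous dependence estimate is used. The proof
also removes the assumption on the control set and improves the lower bound: for
monotone finite difference schemes the rate $1/5$ becomes $2/7$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the error made when a monotone scheme is used to solve the
Hamilton-Jacobi-Bellman (HJB) problem
\begin{align}
u_t+F(t,x,u,Du,D^2u)&=0&&\text{in}\quad Q_T:=(0,T]\times\R^N,\label{E}\\
u(0,x)&=u_0(x)&&\text{in}\quad\R^N,\label{IV}
\end{align}
with
$$F(t,x,r,p,X)=\sup_{\alpha\in\A}\big\{-\tr[a^\alpha(t,x)X]-b^\alpha(t,x)p
-c^\alpha(t,x)r-f^\alpha(t,x)\big\}.$$
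The matrices $a^\alpha\ge0$ may degenerate, and the viscosity solution $u$ is in general
only Lipschitz continuous in $x$. In the notation of Barles and Souganidis \cite{BS}, a
scheme on a set $\G_h\subset\ol Q_T$ reads
\begin{align}
S(h,t,x,u_h(t,x),[u_h]_{t,x})&=0&&\text{in}\quad\G_h^+:=\G_h\cap\{t>0\},\label{S}\\
u_h(0,x)&=u_{h,0}(x)&&\text{in}\quad\G_h\cap\{t=0\},\nonumber
\end{align}
where $h$ collects the discretization parameters and $[u_h]_{t,x}$ stands for the other
values of $u_h$ entering the equation at $(t,x)$.

Rates of convergence go back to Crandall and Lions \cite{CL} for first-order equations and
to Krylov \cite{K97,K00} for \eqref{E}. Krylov solves an equation with shaken coefficients
and mollifies its solution at a scale $\e$. Since $F$ is convex, this gives a smooth
subsolution, and hence an upper bound on $u-u_h$.

Two ways to the lower bound have been used. One applies the same procedure to $u_h$
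\cite{K97,BJ02,K05}. It gives the best rates, but it needs regularity and continuous
dependence estimates for the scheme, which are known only for special schemes. The other
passes through an intermediate problem: piecewise constant controls in \cite{K99,K00,JPR},
or switching systems in the work of Barles and Jakobsen \cite{BJ05,BJ07}. The main theorem
of \cite{BJ07} covers arbitrary monotone and consistent schemes, with the error $\e^{1/3}$
plus the consistency error at scale $\e$. Its proof uses three switching systems, together
with existence, comparison, regularity and continuous dependence for such systems. Later
work on semi-Lagrangian schemes and bounded domains \cite{DJ,PRR,XY} follows the same route.

Our purpose is to prove this theorem without any intermediate nonlinear problem. We
regularize $u_h$ itself, although we know nothing about its regularity. By monotonicity and
consistency, $u_h$ behaves like a viscosity subsolution of \eqref{E} for test functions that
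are smooth at scale $\e$. We show that any such function, after a sup-convolution and a
mollification at scale $\delta=\e^{1/2}$, becomes a classical subsolution up to an error
$C\delta$. Applied to $u_h$ this gives the lower bound, and applied to $u$ it gives the
upper bound.

The argument is linear. Fix a control and a point, and let $\LL$ be the corresponding
operator with frozen coefficients; we ignore lower order terms for the moment. The
sup-convolution $U$ is semiconvex, so it exceeds its mollification $U_\e$ by at most
$C\e^2/\delta$. The solution of $\phi+\tau\LL\phi=U_\e$ is an admissible test function,
and the maximum principle gives $U\le\phi+C\e^2/\delta$. We then want to apply $1+\tau\LL$
to this inequality. This is legitimate after convolution with a kernel $\rho_\delta$ with
exponential tails, because $\rho_\delta+\tau\LL\rho_\delta\ge0$ for $\tau$ a small multiple
of $\delta^2$. The outcome is $\LL(U*\rho_\delta)\le C\e^2/\delta^3=C\delta$.

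Several ingredients are borrowed. Mollifying a subsolution of a convex equation to estimate
the error is Krylov's idea, and working with one fixed control at a time is in the spirit of
\cite{K99,JPR}. Trading a uniform error $k$ for a residual $k/\delta^2$ is also the
mechanism of the switching estimate in \cite{BJ07}, which is credited there to P.-L. Lions.
Caffarelli and Souganidis \cite{CS}, and then Turanova \cite{T}, used sup-convolutions of
numerical solutions and a restricted class of test functions for uniformly elliptic and
parabolic equations. Sup-convolutions and mollifiers are combined for degenerate equations
by Ishii \cite{I}; see also \cite{GMT}. Inequality \eqref{matrix} below is an elementary
smooth case of the Crandall-Ishii lemma \cite{CIL}. We have not found elsewhere the use of a
resolvent together with the positivity of $\rho_\delta+\tau\LL\rho_\delta$.

As for notation, points are written $z=(t,x)$, and $|\cdot|$ is the Euclidean norm, also for
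matrices. We write $|w|_0$ for the supremum norm, $[w]_1$ for the Lipschitz constant with
respect to $|x-x'|+|t-t'|^{1/2}$, and $|w|_1=|w|_0+[w]_1$. We abbreviate
$$F[\phi](z)=F(z,\phi(z),D\phi(z),D^2\phi(z)),\qquad S[w](z)=S(h,z,w(z),[w]_z).$$
For $B,\e>0$, the class $\TT(B,\e)$ consists of the smooth functions on $\ol Q_T$ with
\begin{equation}\label{class}
|\phi|_0\le B\qquad\text{and}\qquad|\del_t^jD^\beta\phi|_0\le B\e^{1-2j-|\beta|}
\end{equation}
for $1\le j+|\beta|\le4$. If \eqref{class} holds whenever $j+|\beta|\ge1$, we write
$\phi\in\TT_\infty(B,\e)$.

Section \ref{Sec:Reg} contains the regularization result. In Section \ref{Sec:HJB} we state
the error bounds and deduce them from it, and Section \ref{Sec:FDM} gives the resulting rates
for finite differences. The Appendix settles a point about the number of derivatives in the
consistency condition.

\section{Regularization of Approximate Subsolutions}\label{Sec:Reg}

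Our only assumption on the equation is that of \cite{BJ07}; the set $\A$ is arbitrary.

\medskip
\noindent{\bf (A1)} We have $a^\alpha=\frac12\sigma^\alpha{\sigma^\alpha}^T$ with
$N\times P$ matrices $\sigma^\alpha$, and for some $K$ and all $\alpha\in\A$,
$$|u_0|_1+|\sigma^\alpha|_1+|b^\alpha|_1+|c^\alpha|_1+|f^\alpha|_1\le K.$$

From the theory of viscosity solutions we need only the classical well-posedness of the
problem itself, see \cite{CIL,JK}. As usual, the viscosity inequalities hold up to $t=T$.

\begin{proposition}\label{WP}
Under (A1), problem \eqref{E}--\eqref{IV} has a unique bounded continuous viscosity solution
$u$, and $|u|_1$ is bounded in terms of $K$, $T$ and $N$. A bounded continuous subsolution of
\eqref{E} which lies below $u_0$ at $t=0$ lies below $u$ in $\ol Q_T$.
\end{proposition}

We call a bounded upper semicontinuous function $v$ on $\ol Q_T$ a
\emph{$(B,\e)$-subsolution} if $(\psi_t+F[\psi])(y)\le0$ whenever $y\in Q_T$,
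$\psi\in\TT(B,\e)$, $\psi\ge v$ in $\ol Q_T$ and $\psi(y)=v(y)$. The main result of this
section turns such a function into a smooth approximate subsolution.

\begin{theorem}\label{reg}
Assume (A1) and let $M>0$. There are constants $B$ and $C$, depending only on $M,K,T,N$, with
the following property. Let $0<\delta\le1$, and let $v$ be a $(B,\delta^2)$-subsolution such
that
\begin{equation}\label{bar}
|v|\le M\quad\text{and}\quad v(t,x)\le u_0(x)+M(\delta+t/\delta)\quad\text{in}\quad\ol Q_T.
\end{equation}
Then there is $\Phi\in\TT(B,\delta)$ satisfying
\begin{equation}\label{concl}
v\le\Phi+C\delta,\qquad\Phi(0,\cdot)\le u_0+C\delta,\qquad\Phi_t+F[\Phi]\le C\delta
\quad\text{in}\quad\ol Q_T.
\end{equation}
The statement remains true if $B$ is increased.
\end{theorem}

\begin{proof}
Put $\e=\delta^2$. All constants depend only on $M,K,T,N$. The constant $B$ is chosen last,
and no other constant depends on it.

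\smallskip
\noindent{\bf 1.} \emph{Preliminaries.} Let $\Lambda=8K^2+2K+1$. Replacing $v$ by
$e^{-(\Lambda+K)t}v$ changes $c^\alpha$ into $c^\alpha-\Lambda-K$ and $f^\alpha$ into
$e^{-(\Lambda+K)t}f^\alpha$. It leaves $\sigma^\alpha,b^\alpha,u_0$ unchanged, and it affects
\eqref{class}, \eqref{bar} and \eqref{concl} only through the constants. So we may assume
$$c^\alpha\le-\Lambda,\qquad|c^\alpha|_1+|f^\alpha|_1\le C,\qquad M\ge K.$$

On $\R^{1+N}$ we use the norm, gradient and smoothed distance
$$\|z\|=\big(t^2/\delta^2+|x|^2\big)^{1/2},\qquad\nabla=(\delta\del_t,D),\qquad
d(z)=\big(\delta^2+\|z\|^2\big)^{1/2}.$$
The function $d$ is subadditive, and
$$|\nabla d|\le1,\qquad\nabla^2d\le I/d,\qquad|x|+|t|^{1/2}\le2d(z).$$
In this proof, \emph{Lipschitz} means $C$-Lipschitz for $\|\cdot\|$, and $W$ is
\emph{semiconvex} if $W+C\|z\|^2/\delta$ is convex. For $0<\eta\le\delta$, a smooth function
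$\psi$ on $\R^{1+N}$ is \emph{$\eta$-regular} if $|\nabla^k\psi|\le C\eta^{1-k}$ for
$1\le k\le4$. For instance, $d$ is $\delta$-regular, hence $\e$-regular. Since
$\eta\le\delta$, an $\eta$-regular function which is bounded by $C$ on $\ol Q_T$ belongs to
$\TT(B,\eta)$ for $B$ large.

Our mollifier $\rho_\eta$ is the multiple of $\exp(-(1+\|z\|^2/\eta^2)^{1/2})$ with mass one.
It is even, and
\begin{equation}\label{rho}
\int\|z\|^2\rho_\eta\,dz\le C\eta^2,\qquad|\nabla^k\rho_\eta|\le C\eta^{-k}\rho_\eta
\quad(k\le4).
\end{equation}
If $W$ is Lipschitz, then $W*\rho_\eta$ is $\eta$-regular and $|W*\rho_\eta-W|\le C\eta$. If
$W$ is also semiconvex, Jensen's inequality gives
\begin{equation}\label{jensen}
W\le W*\rho_\e+C\e^2/\delta=W*\rho_\e+C\delta^3.
\end{equation}

\smallskip
\noindent{\bf 2.} \emph{Definition of $\Phi$.} Let $u_0^\delta=u_0*\rho_\delta$, a function of
$x$ alone, and $w(t,x)=u_0^\delta(x)-C_1t/\delta$. We fix $C_1$ so large that for all
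$\alpha\in\A$ and $z_0\in\ol Q_T$,
\begin{equation}\label{w}
w_t-\tr[a^\alpha(z_0)D^2w]-b^\alpha(z_0)Dw\le c^\alpha(z_0)M+f^\alpha(z_0)
\quad\text{in}\quad\R^{1+N}.
\end{equation}
For a large constant $\ell$ and $z\in\R^{1+N}$, define
$$U(z)=\max\Big\{w(z),\ \max_{y\in\ol Q_T}\big[v(y)-\ell d(z-y)\big]\Big\},\qquad
\Phi=U*\rho_\delta.$$
The function $U$ is Lipschitz and semiconvex, and $v-\ell\delta\le U\le M$ in $\ol Q_T$.

The role of $w$ is to take care of the initial time. Let $z=(t,x)$ and $y=(s,x')\in\ol Q_T$
with $s=0$ or $t=0$. Then $s,|t|\le\delta\,d(z-y)$, so \eqref{bar} gives
$v(y)\le w(z)+Cd(z-y)$ with $C$ independent of $\ell$. Taking $\ell\ge C$, we find that
$U(0,\cdot)=u_0^\delta$, and that at every $z$,
\begin{equation}\label{alt}
U(z)=w(z)\qquad\text{or}\qquad U(z)=v(y)-\ell d(z-y)\ \text{ for some }y\in Q_T.
\end{equation}
Since $|\Phi-U|\le C\delta$, we have $\Phi\in\TT(B,\delta)$, and the first two inequalities
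in \eqref{concl} hold.

For the third, fix $z_0\in\ol Q_T$ and $\alpha\in\A$. We drop the index $\alpha$ and set
$$\LL=\del_t-\tr[a(z_0)D^2]-b(z_0)D,\qquad g_0=c(z_0)U(z_0)+f(z_0).$$
As $\Phi$ does not depend on $z_0$ or $\alpha$, it suffices to prove
\begin{equation}\label{goal}
\LL\Phi(z_0)\le g_0+C\delta.
\end{equation}

\smallskip
\noindent{\bf 3.} \emph{Freezing the coefficients.} The next lemma, proved at the end of the
section, shows that $U$ is an approximate subsolution for the constant coefficient operator
$\LL$. Let
$$g(z)=g_0+\frac{C_2}{\delta}\,\frac{d(z-z_0)^2}{1+d(z-z_0)}.$$

\begin{lemma}\label{freeze}
The constants $\ell$ and $C_2$ can be fixed so that the following holds. If $\phi$ is
$\e$-regular and $U-\phi$ attains its maximum over $\R^{1+N}$ at $z$, then
$\LL\phi(z)\le g(z)$. The constant in the regularity of $\phi$ affects only the choice of $B$.
\end{lemma}

\noindent{\bf 4.} \emph{Proof of \eqref{goal}.} By \eqref{rho},
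$|\LL\rho_\delta|\le C_3\delta^{-2}\rho_\delta$ for some $C_3\ge1$. With $\tau=\delta^2/C_3$,
the kernel
$$k=\rho_\delta+\tau\LL\rho_\delta$$
is therefore nonnegative, and it has mass one.

The function $\varphi=U*\rho_\e+\tau g$ is $\e$-regular. We solve
\begin{equation}\label{res}
\phi+\tau\LL\phi=\varphi\quad\text{in}\quad\R^{1+N}
\end{equation}
by the usual formula
$$\phi=\int_0^\infty\frac{e^{-s/\tau}}{\tau}P_s\varphi\,ds,\qquad
P_s\varphi(t,x)=\mathbb{E}\,\varphi\big(t-s,\ x+s\,b(z_0)+\sqrt s\,\sigma(z_0)Z\big),$$
where $Z$ is a standard Gaussian vector in $\R^P$. Indeed
$\del_sP_s\varphi=-\LL P_s\varphi$, and \eqref{res} follows on integrating by parts in $s$.
Thus $\phi$ is an average of translates of $\varphi$ against a probability measure with finite
first moment. Hence $\phi$ is $\e$-regular and $\phi-\varphi$ is bounded.

Since $U-U*\rho_\e$ is bounded and $g\to+\infty$ at infinity, $U-\phi$ attains its maximum at
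some point $z$. There, Lemma \ref{freeze} and \eqref{res} give $\phi(z)\ge U*\rho_\e(z)$. By
\eqref{jensen} the maximum is at most $C\delta^3$, that is,
$$U\le\phi+C\delta^3\quad\text{in}\quad\R^{1+N}.$$
We convolve this inequality with $k\ge0$ and use \eqref{res} again:
$$\Phi+\tau\LL\Phi\le\rho_\delta*(\phi+\tau\LL\phi)+C\delta^3
=\Phi*\rho_\e+\tau\,g*\rho_\delta+C\delta^3.$$
Now $\Phi*\rho_\e\le\Phi+C\delta^3$, by \eqref{jensen} for the $\delta$-regular function
$-\Phi$. Also $g*\rho_\delta(z_0)\le g_0+C\delta$ by \eqref{rho}. Dividing by $\tau$ yields
\eqref{goal}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{freeze}]
If $U(z)=w(z)$, then $w-\phi$ has a maximum at $z$. Using \eqref{w}, $U(z_0)\le M$ and
$c\le0$, we get $\LL\phi(z)\le\LL w(z)\le g_0\le g(z)$. By \eqref{alt} we may therefore assume
that $U(z)=v(y)-\ell d(z-y)$ with $y\in Q_T$. Write
$$d_1=d(z-y),\qquad d_2=d(z-z_0),\qquad\kappa=\ell/d_1,\qquad X=D^2\phi(z).$$
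The function $\phi+\ell d(\cdot-y)$ has a minimum at $z$, so
$$D\phi(z)=-\ell Dd(z-y),\qquad|D\phi(z)|\le\ell,\qquad X\ge-\kappa I.$$
In particular the symmetric matrix $A=2\kappa(X+2\kappa I)^{-1}$ satisfies $0<A\le2I$.

We now transfer $\phi$ to a test function for $v$. With $m=(U-\phi)(z)$, define for
$(s,\xi)\in\R^{1+N}$
$$\psi\big(y+(s,\xi)\big)=m+\phi\big(z+(s,A\xi)\big)+\ell d\big(z-y+(0,A\xi-\xi)\big).$$
For all $y'\in\ol Q_T$ and all $z'$ we have
$v(y')\le U(z')+\ell d(z'-y')\le m+\phi(z')+\ell d(z'-y')$. Hence $\psi\ge v$ in $\ol Q_T$,
with equality at $y$. Moreover $\psi$ is $\e$-regular. To make it bounded, fix a smooth
nondecreasing function $\theta$ which is the identity on $[-M-1,M+1]$ and is locally constant
outside $[-M-2,M+2]$. Then $\theta\circ\psi$ belongs to $\TT(B,\e)$ for $B$ large, lies above
$v$, and equals $\psi$ near $y$. Since $v$ is a $(B,\e)$-subsolution,
\begin{equation}\label{visc}
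\psi_t-\tr[a(y)D^2\psi]-b(y)D\psi\le c(y)v(y)+f(y)\quad\text{at }y.
\end{equation}

By the chain rule, $\psi_t(y)=\phi_t(z)$ and $D\psi(y)=D\phi(z)$. Furthermore, for all
$\xi,\zeta\in\R^N$,
\begin{equation}\label{matrix}
D^2\psi(y)\xi\cdot\xi\le XA\xi\cdot A\xi+2\kappa|A\xi-\xi|^2
\le X\zeta\cdot\zeta+2\kappa|\zeta-\xi|^2,
\end{equation}
because the last expression is convex in $\zeta$ and is minimal at $\zeta=A\xi$. Take for
$\xi$ and $\zeta$ corresponding columns of $\sigma(y)$ and $\sigma(z_0)$, and sum over the
columns. Then \eqref{visc} becomes
$$\LL\phi(z)\le\kappa|\sigma(y)-\sigma(z_0)|^2+\ell|b(y)-b(z_0)|+c(y)v(y)+f(y).$$

It remains to estimate the right-hand side. By (A1), $d(y-z_0)\le d_1+d_2$ and $d_1\ge\delta$,
\begin{align*}
\kappa|\sigma(y)-\sigma(z_0)|^2&\le8K^2\ell\big(d_1+\min(d_2,1)^2/\delta\big),\\
\ell|b(y)-b(z_0)|&\le2K\ell(d_1+d_2),\\
c(y)v(y)+f(y)&\le c(z_0)v(y)+f(z_0)+C_0(d_1+d_2),
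\end{align*}
where $C_0$ does not depend on $\ell$. Since $v(y)=U(z)+\ell d_1$, $U$ is Lipschitz and
$c\le-\Lambda$, we also have
$$c(z_0)v(y)+f(z_0)\le g_0+Cd_2-\Lambda\ell d_1.$$
Adding up and recalling that $\Lambda=8K^2+2K+1$, we obtain
$$\LL\phi(z)\le g_0+(C_0-\ell)d_1+C\big(d_2+\min(d_2,1)^2/\delta\big).$$
We require $\ell\ge C_0$. As $d_2\ge\delta$, the last bracket is at most
$4\delta^{-1}d_2^2/(1+d_2)$, and the lemma follows with $C_2=4C$.
\end{proof}

\section{Error Bounds for Monotone Schemes}\label{Sec:HJB}

We make the same assumptions on the scheme \eqref{S} as in \cite{BJ07}.

\medskip
\noindent{\bf (S1) (Monotonicity)} There are $\lambda,\mu\ge0$ and $h_0>0$ with the following
property. If $|h|\le h_0$, $w_1\le w_2$ belong to $C_b(\G_h)$, and
$\chi(t)=e^{\mu t}(k_0+k_1t)+k_2$ with $k_0,k_1,k_2\ge0$, then for $z=(t,x)\in\G_h^+$ and
$r\in\R$,
$$S(h,z,r+\chi(t),[w_1+\chi]_z)\ge S(h,z,r,[w_2]_z)+k_1/2-\lambda k_2.$$

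\noindent{\bf (S2) (Regularity)} For each $h$ and $w\in C_b(\G_h)$, we have
$S[w]\in C_b(\G_h^+)$, and $r\mapsto S(h,z,r,[w]_z)$ is uniformly continuous on bounded sets,
uniformly in $z\in\G_h^+$.

\medskip
\noindent{\bf (S3) (Consistency)} There are functions $E_1,E_2\ge0$ such that for all
$\tilde K,\e>0$ and $\phi\in\TT_\infty(\tilde K,\e)$,
\begin{align*}
\text{\bf (i)}\qquad S[\phi]&\le\phi_t+F[\phi]+E_1(\tilde K,h,\e)\quad\text{in}\quad\G_h^+,\\
\text{\bf (ii)}\qquad S[\phi]&\ge\phi_t+F[\phi]-E_2(\tilde K,h,\e)\quad\text{in}\quad\G_h^+.
\end{align*}

Our main result is the following.

\begin{theorem}\label{main}
Assume (A1), (S1), (S2) and $|h|\le h_0$. Let $u$ solve \eqref{E}--\eqref{IV} and let
$u_h\in C_b(\G_h)$ solve \eqref{S}. There are a constant $\tilde K$ depending only on $K,T,N$,
and a constant $C$ depending only on $K,T,N,\mu$, for which the following hold in $\G_h$.

\smallskip
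(a) {\bf (Upper bound)} Under (S3)(i),
$$u-u_h\le e^{\mu t}|(u_0-u_{h,0})^+|_0+C\inf_{\e>0}\big(\e+E_1(\tilde K,h,\e)\big).$$

(b) {\bf (Lower bound)} Under (S3)(ii),
$$u-u_h\ge-e^{\mu t}|(u_0-u_{h,0})^-|_0
-C\inf_{\e>0}\big(\min(\e^{1/2},1)+E_2(\tilde K,h,\e)\big).$$
\end{theorem}

Since $\min(\e^{1/2},1)\le\e^{1/3}$, this contains Theorem 3.1 of \cite{BJ07}. The additional
assumption made there for (b), that the coefficients can be approximated uniformly using
finitely many controls, is not needed.

\begin{remark}
In two respects we follow the proof in \cite{BJ07} rather than the printed statement. First,
the bound on $\phi$ itself in (S3) is $\tilde K$ and not $\tilde K\e$, as it must be for
mollifications of $u$ to be admissible. Second, the statement in \cite{BJ07} has
$\tilde K=|u|_1$, whereas the proof there gives a constant depending on the data (called
$\bar K$). Ours is a constant of the same kind, and we do not claim the value $|u|_1$. The
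distinction disappears into $C$ when $E_1$ and $E_2$ are proportional to $\tilde K$, as they
are for finite differences.
\end{remark}

\begin{remark}\label{four}
We shall apply (S3) to functions in $\TT(B,\e)$, $\e\le1$, for which only four derivatives are
controlled. For the usual schemes, whose truncation error involves no higher derivatives, this
is immediate. Lemma \ref{app} in the Appendix shows that it is always allowed, with $\tilde K$
a fixed multiple of $B$.
\end{remark}

\noindent{\bf Proof of Theorem \ref{main}.}
We begin with the maximum principle for the scheme. Part (ii) is the comparison lemma of
\cite{BJ07} for constant right-hand sides.

\begin{lemma}\label{comp}
Assume (S1), (S2) and $|h|\le h_0$, and let $w_1,w_2\in C_b(\G_h)$.

(i) Let $\chi(t)=e^{\mu t}(k_0+k_1t)$ with $k_0,k_1\ge0$. If $w_1\le w_2+\chi$ and
$(w_2+\chi-w_1)(z_n)\to0$ for some $z_n\in\G_h^+$, then
$\liminf_n(S[w_1]-S[w_2])(z_n)\ge k_1/2$.

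(ii) If $S[w_1]-S[w_2]\le\gamma$ in $\G_h^+$ for a constant $\gamma\ge0$, then
$$w_1-w_2\le e^{\mu t}\big(|(w_1-w_2)^+(0,\cdot)|_0+2\gamma t\big)\quad\text{in}\quad\G_h.$$
\end{lemma}

\begin{proof}
(i) Two applications of (S1) give
$$S\big(h,z_n,(w_2+\chi)(z_n),[w_1]_{z_n}\big)\ge S[w_2+\chi](z_n)\ge S[w_2](z_n)+k_1/2.$$
By (S2), the left-hand side equals $S[w_1](z_n)+o(1)$.

(ii) Let $k_1>2\gamma$ and $k_0=\sup_{\G_h}\{e^{-\mu t}(w_1-w_2)-k_1t\}$. If
$k_0>|(w_1-w_2)^+(0,\cdot)|_0$, a maximizing sequence eventually lies in $\G_h^+$, and (i)
gives the contradiction $\gamma\ge k_1/2$. Now let $k_1\downarrow2\gamma$.
\end{proof}

Below, $M$ is a large constant depending only on $K,T,N$. Then $B$ is given by Theorem
\ref{reg}, increased if necessary to accommodate the explicit test functions we use, and
$\tilde K\ge B$ is given by Remark \ref{four}. We fix $\e>0$ and write $E_i$ for
$E_i(\tilde K,h,\e)$.

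\smallskip
\noindent{\bf The upper bound.} Let $\e\le1$ and $\delta=\e$. The solution $u$ is a
$(B,\delta^2)$-subsolution, and it satisfies \eqref{bar} by Proposition \ref{WP}, since
$\sqrt t\le\delta+t/\delta$. Theorem \ref{reg} provides $\Phi\in\TT(B,\e)$ with
$$u\le\Phi+C\e,\qquad\Phi(0,\cdot)\le u_0+C\e,\qquad\Phi_t+F[\Phi]\le C\e.$$
If $\e>1$, the function $\Phi=0$ has these properties. In both cases (S3)(i) gives
$S[\Phi]\le C\e+E_1$. By Lemma \ref{comp}(ii),
$$\Phi-u_h\le e^{\mu t}\big(|(u_0-u_{h,0})^+|_0+C\e+2t(C\e+E_1)\big),$$
and (a) follows.

\smallskip
\noindent{\bf The lower bound.} Let $\delta=\e^{1/2}$ and
$$\chi(t)=e^{\mu t}\big(|(u_0-u_{h,0})^-|_0+2E_2t\big),\qquad V=u_h-\chi.$$
It is enough to show that $V\le u+C\min(\delta,1)$ in $\G_h$.

\smallskip
\noindent{\bf 1.} \emph{Barriers.} Suppose that (S3)(ii) applies to $\psi$, that
$\psi(0,\cdot)\ge u_0$, and that $\psi_t+F[\psi]\ge-\gamma$ for a constant $\gamma\ge0$. Then
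Lemma \ref{comp}(ii) gives
$$V\le\psi+2\gamma te^{\mu t}\quad\text{in}\quad\G_h.$$
The constant $\psi=K$, with $\gamma=K^2+K$, is admissible for every $\e$ and shows that
$V\le u+C$. So we may assume $\delta\le1/(1+\mu)$.

The choice $\psi=Ke^{(K+1)t}$, $\gamma=0$, gives $V\le Ke^{(K+1)T}$. Next take
$\psi=u_0^\delta+C'\delta$ and $\gamma=C'/\delta$, with $u_0^\delta$ as in Section
\ref{Sec:Reg} and $C'=C'(K,N)$ large. For $t\le\delta$ we have $e^{\mu t}\le e$, and we get
$$V\le u_0+M(\delta+t/\delta).$$
For $t\ge\delta$ the same inequality follows from $V\le Ke^{(K+1)T}$.

\smallskip
\noindent{\bf 2.} \emph{The numerical solution as a subsolution.} Consider the function equal
to $\max(V,u)$ on $\G_h$ and to $u$ elsewhere in $\ol Q_T$, and let $v$ be its upper
semicontinuous envelope. By Step 1 and Proposition \ref{WP}, $v$ satisfies \eqref{bar}. We
claim that it is a $(B,\e)$-subsolution.

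Let $\psi\in\TT(B,\e)$ touch $v$ from above at $y\in Q_T$. If $v(y)=u(y)$, then $\psi$ touches
$u$ and we are done. Otherwise, since $u$ is continuous, there are $z_n\in\G_h^+$ with
$z_n\to y$ and $V(z_n)\to\psi(y)$. As $u_h\le\psi+\chi$ and $S[u_h]=0$, Lemma \ref{comp}(i)
gives $\limsup_nS[\psi](z_n)\le-E_2$. By (S3)(ii) and the continuity of $F$, we conclude that
$(\psi_t+F[\psi])(y)\le0$.

\smallskip
\noindent{\bf 3.} \emph{Conclusion.} Let $\Phi$ be the function which Theorem \ref{reg}
associates with $v$. By \eqref{concl}, $\Phi-C\delta e^{(K+1)t}$ is a bounded classical
subsolution of \eqref{E} lying below $u_0$ at $t=0$. Proposition \ref{WP} gives
$\Phi\le u+C\delta$. Hence $V\le v\le\Phi+C\delta\le u+C\delta$ in $\G_h$, which proves (b).
\qed

\section{Application to Finite Difference Methods}\label{Sec:FDM}

Let $h=(\dt,\dx)$ and $|h|=(\dt+\dx^2)^{1/2}$. Section 4 of \cite{BJ07} treats the
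$\vartheta$-method in time, combined with the space discretization of Kushner or that of
Bonnans and Zidani. Under positivity and CFL conditions, it is shown there that these schemes
satisfy (S1)--(S3) with
\begin{equation}\label{fd}
E_1,\,E_2\le C\tilde K\big(|h|\,\e^{-1}+|h|^2\e^{-3}\big)\qquad\text{for}\quad\e\le1.
\end{equation}

\begin{corollary}
Assume (A1), (S1)--(S3) and \eqref{fd}. Let $|h|$ be small, and let $u_h\in C_b(\G_h)$ solve
\eqref{S} with $u_{h,0}=u_0$. Then
$$-C|h|^{2/7}\le u-u_h\le C|h|^{1/2}\quad\text{in}\quad\G_h.$$
\end{corollary}

\begin{proof}
In Theorem \ref{main}, take $\e=|h|^{1/2}$ in (a) and $\e=|h|^{4/7}$ in (b).
\end{proof}

The exponent in the lower bound of \cite{BJ07} is $1/5$. We do not claim that $2/7$ is optimal;
for schemes of a special form, Krylov \cite{K05} obtains $1/2$ on both sides.

\appendix
\section{Four derivatives suffice in the consistency condition}

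Condition (S3), as printed in \cite{BJ07}, asks for one constant $\tilde K$ for the derivatives
of all orders. Mollification by a compactly supported kernel, which is used there, gives
constants that depend on the order. If (S3) is read in that way, or with any finite number of
derivatives, the lemma below can be skipped, since Sections \ref{Sec:Reg} and \ref{Sec:HJB} work
unchanged for derivatives of any order. The lemma shows that the literal reading is covered too.

\begin{lemma}\label{app}
Assume (S1) and $|h|\le h_0$, and let $\e\le1$. There is $C=C(N,T)$ such that each of the two
inequalities in (S3), if valid on $\TT_\infty(CB,\e)$, is valid on $\TT(B,\e)$ with the same
error term.
\end{lemma}

\begin{proof}
Let $\phi\in\TT(B,\e)$ and $z_0=(t_0,x_0)\in\G_h^+$. It suffices to find
$\phi^\pm\in\TT_\infty(CB,\e)$ with $\phi^-\le\phi\le\phi^+$ which agree with $\phi$ to second
order at $z_0$. Indeed, (S1) then gives $S[\phi^+]\le S[\phi]\le S[\phi^-]$ at $z_0$, and we
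apply (S3)(i) to $\phi^-$ or (S3)(ii) to $\phi^+$.

By a higher order reflection and a cut-off in $t$, we extend $\phi$ to a $C^4$ function on
$\R^{1+N}$ which satisfies \eqref{class} with the constant $CB$. For
$\zeta=(\zeta_0,\zeta')\in\R^{1+N}$, put $G(\zeta)=\e^{-1}\phi(t_0+\e^2\zeta_0,x_0+\e\zeta')$.
The derivatives of $G$ of orders one to four are bounded by $CB$.

Let $\mathcal B$ be the space of bounded functions whose Fourier transform is supported in
$[-1,1]^{1+N}$. Bernstein's inequality \cite[Chapter 11]{Boas} states that
$|\del_iW|_0\le|W|_0$ for $W\in\mathcal B$. Fix a real Schwartz function $\eta\in\mathcal B$
with integral one. Then $H=G-G*\eta$ and its derivatives up to order four are bounded by $CB$.
Let $p\in\mathcal B$ be the polynomial of degree at most three in the variables
$\sin(\zeta_i/3)$ which agrees with $H$ to third order at $0$. Its coefficients are bounded by
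$CB$, so
$$|H-p|\le CB\min(|\zeta|^4,1)\le C'Bq,\qquad\text{where}\quad
q(\zeta)=\Big(1-\prod_{i=0}^N\frac{\sin(\zeta_i/2)}{\zeta_i/2}\Big)^2\in\mathcal B.$$
The functions $G^\pm=G*\eta+p\pm C'Bq$ belong to $\mathcal B$, and they satisfy
$G^-\le G\le G^+$ and $G^\pm-G=O(|\zeta|^4)$. They are bounded by $CB/\e$ and their first
derivatives are bounded by $CB$. By Bernstein's inequality, the latter bound holds for all
higher derivatives. Undoing the scaling gives $\phi^\pm$.
\end{proof}

\end{document}
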